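# $p$-adic decay of matrix coefficients and the discrete series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a finite extension of $\mathbb Q_p$. We show that an irreducible smooth representation of $\mathrm{GL}_n(F)$ lies in the discrete series if and only if its tensor product with some algebraic representation has $p$-adic valued matrix coefficients which vanish at infinity. The "if" direction holds for every reductive group. We apply this to the representations of Breuil and Schneider.

## 1. Introduction

This paper identifies a $p$-adic counterpart of square-integrability. An irreducible locally algebraic representation has an invariant norm exactly when it can be realised in the space of bounded functions on the group. For $\mathrm{GL}_n(F)$, the conjecture of Breuil and Schneider [BS07] predicts when this happens, and Caraiani, Emerton, Gee, Geraghty, Paškūnas and Shin [CEG+16] prove many cases by patching.

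Over $\mathbb C$, the unitary representations which embed in $L^2(G)$ form a distinguished class. There is no $p$-adic valued Haar measure on $G$, so we use the space of functions vanishing at infinity in place of $L^2(G)$. We show that for $\mathrm{GL}_n(F)$, once algebraic twists are allowed, the two spaces single out the same irreducible smooth representations.

### 1.1. Decaying matrix coefficients

Let $G=\mathbf G(F)$, with $\mathbf G$ connected reductive, and let $\Pi$ be a locally algebraic representation of $G$ over $\mathbb C_p$. A linear form $\lambda$ on $\Pi$ is *decaying* if, for every $u\in\Pi$, the function $g\mapsto\lambda(gu)$ tends to $0$ at infinity on $\mathbf G^{\rm der}(F)$. We call $\Pi$ *$p$-adically discrete* if it has a nonzero decaying form.

**Theorem 1** (Corollary 2.3 and Theorem 5.5). *An irreducible smooth representation $\pi$ of $\mathrm{GL}_n(F)$, $n\ge2$, is essentially square-integrable if and only if $\pi\otimes V$ is $p$-adically discrete for some irreducible algebraic representation $V$.*

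*More precisely, if $\pi$ is essentially square-integrable, there is a constant $c(\pi)$ such that $\pi\otimes V$ is $p$-adically discrete whenever the highest weight $\nu$ of $V$ or of $V^*$ satisfies*
$$\sum_{\kappa:F\hookrightarrow\mathbb C_p}(\nu_{\kappa,1}-\nu_{\kappa,2})\ \ge\ c(\pi)+n^2\sum_{\kappa:F\hookrightarrow\mathbb C_p}(\nu_{\kappa,2}-\nu_{\kappa,n}).\tag{1.1}$$

For example, every sufficiently large symmetric power of the standard representation satisfies (1.1). One direction of the theorem holds in general.

**Theorem 2** (Corollary 2.3). *Let $\mathbf G$ be connected reductive, let $\pi$ be irreducible and smooth, and let $V$ be algebraic. If $\pi\otimes V$ is $p$-adically discrete, then $\pi$ is essentially square-integrable.*

For the Steinberg representation we determine the permissible $V$ exactly. This shows in particular that the algebraic factor in Theorem 1 cannot be omitted.

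**Theorem 3** (Theorem 3.2). *Let $\mathbf G$ be semisimple and let $V$ be irreducible and algebraic. Then $\mathrm{St}\otimes V$ is $p$-adically discrete if and only if $V$ is nontrivial on every $F$-isotropic almost simple factor of $\mathbf G$.*

### 1.2. The Breuil–Schneider representations

Let $r:G_F\to\mathrm{GL}_n(E)$ be de Rham of regular weight $\nu$ and generic, with $n\ge 2$. Put $\mathrm{BS}(r)=\pi_{\rm sm}(r)\otimes\pi_{\rm alg}(r)$, with the conventions of [CEG+16, §§1.8, 5].

**Theorem 4** (Section 6). *If $\mathrm{BS}(r)$ is $p$-adically discrete, then $\mathrm{WD}(r)^{F\text{-ss}}$ is indecomposable. The converse holds when $\nu$ satisfies (1.1), with a constant depending only on the inertial type of $r$. Whenever $\mathrm{BS}(r)$ is $p$-adically discrete, its universal unitary completion is nonzero and not admissible.*

These results fall short of the two main questions left by [CEG+16]. We do not show that the patched representations are independent of global choices (see [BHH+26] for a recent discussion). Nor do we obtain new cases of the Breuil–Schneider conjecture, because Sorensen [Sor13] has already constructed norms in the indecomposable case by global means. What we add is a characterisation of that case by $p$-adic decay, and a purely local construction of norms with this stronger property.

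### 1.3. The construction

To prove Theorem 2, we sum a decaying form over a cocompact lattice. These Poincaré series converge $p$-adically, and they produce automorphic forms with multiplicity proportional to the covolume. Only discrete series can occur so often.

The converse is harder. A linear form on a discrete series $\pi$ is a locally finite homology class on the building, with coefficients in the Zelevinsky dual $Z$ of $\pi^\vee$. Suppose that $\pi$ corresponds to a segment of length $k$. The nilpotent orbit attached to $Z$ then has $k$ Jordan blocks. We show that, as a consequence, chains can be pushed to infinity towards any subspace of $F^n$ of dimension less than $k$, but not towards a subspace $W$ of dimension $k$.

Pushing towards the proper subspaces of $W$ turns cycles on the Tits building of $W$ into linear forms on $\pi$. The obstruction for $W$ itself shows that these forms are nonzero. They grow at a rate which is independent of $V$, whereas highest weight vectors decay in the relevant directions as fast as we wish.

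### 1.4. The relationship with earlier work

For $\mathrm{GL}_2$, norms on $\mathrm{St}\otimes V$ were constructed on the tree in [Tei93, GK04, Vig08].

The upper bound in Section 2 is the limit multiplicity argument of Kazhdan and of DeGeorge–Wallach [DW78]; see also [Lüc94]. Bounding a dimension from below by counting disjoint translates is also a familiar device; compare [Ele03].

Section 4 rests on the work of Schneider–Stuhler [SS97] and Mœglin–Waldspurger [MW87]. Pushing chains along a height function is the method of Bieri–Renz and Bieri–Geoghegan [BR88, BG03], which we combine with Morse theory in the style of [BB97]. Exactness of coefficient systems on convex subcomplexes is studied in [MS10]. Homology of the Tits building with coefficients depending on the subspace goes back to Lusztig [Lus74].

### 1.5. Outline of the paper

Sections 2 and 3 prove Theorems 2 and 3. Section 4 studies coefficient systems on horoballs, and Section 5 completes the proof of Theorem 1. Theorem 4 is deduced in Section 6.

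### 1.6. Notation

We write $\mathcal O_F$, $\varpi$ and $q$ for the ring of integers, a uniformiser and the residue cardinality of $F$. The letter $E$ denotes a sufficiently large finite extension of $\mathbb Q_p$. Unless stated otherwise, representations have coefficients in $\mathbb C_p$, and $|\cdot|$ is the $p$-adic absolute value. An algebraic representation is a finite-dimensional representation of $\mathrm{Res}_{F/\mathbb Q_p}\mathbf G$.

We fix a field isomorphism $\iota:\mathbb C_p\to\mathbb C$, and use it to transport notions and results about smooth representations. If $\pi$ and $V$ are irreducible, then so is $\pi\otimes V$ [Pra01].

If $u$ is a locally algebraic vector and $\Omega\subset G$ is compact, then $\Omega u$ is a bounded subset of a finite-dimensional space. Hence decay on $H\Omega$ follows from decay on $H$, for any closed subset $H$ of $G$.

## 2. Poincaré series

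In this section we prove Theorem 2. We assume that $\mathbf G$ is semisimple until Corollary 2.3.

**2.1. Lemma.** *There is a torsion-free cocompact lattice $\Gamma\subset G$ such that $\iota V|_\Gamma$ is unitarisable for every algebraic $V$. It has a decreasing sequence of normal subgroups $\Gamma_i$ of finite index with trivial intersection.*

*Proof.* Suppose first that $\mathbf G$ is absolutely almost simple. Choose a totally real field with a place $v$ at which the completion is $F$. By [BH78], this field carries a group which is isomorphic to $\mathbf G$ at $v$ and compact at every real place. Take for $\Gamma$ a sufficiently small $v$-arithmetic congruence subgroup, and for the $\Gamma_i$ deeper principal congruence subgroups. Each $\iota\circ\kappa$ restricts to a real embedding of the number field. Hence $\Gamma$ acts on $\iota V$ through a compact group.

In general, the simply connected cover of $\mathbf G$ is a product of restrictions of scalars of absolutely almost simple groups. The image in $G$ of a product of lattices as above has the required properties. ∎

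**2.2. Proposition.** *Let $M$ be a finitely generated smooth representation of $G$, and let $V$ be algebraic. If $M\otimes V$ is $p$-adically discrete, then $\iota M$ has a nonzero linear form $\lambda'$ such that $g\mapsto\lambda'(gm)$ lies in $L^2(G)$ for every $m$.*

*Proof.* Put $\Pi=M\otimes V$ and
$$\beta_i=\frac{\dim\mathrm{Hom}_{\Gamma_i}(\Pi,\mathbb C_p)}{[\Gamma:\Gamma_i]}.$$

We first bound $\beta_i$ from below. Let $\lambda\ne0$ be a decaying form. After translating and scaling, we can choose $u\in\Pi$ so that $f(\gamma)=\lambda(\gamma u)$ satisfies $|f(\gamma)|\le|f(1)|=1$ on $\Gamma$. The set $S=\{\gamma:|f(\gamma)|=1\}$ is finite. Take $i$ so large that $S\cap\Gamma_i=\{1\}$. For $\gamma\in\Gamma$, the convergent sum
$$\lambda_\gamma(w)=\sum_{\delta\in\Gamma_i}\lambda(\delta\gamma^{-1}w)$$
is a $\Gamma_i$-invariant linear form on $\Pi$.

Choose a set $T\subset\Gamma$ which is maximal subject to the condition that $\gamma^{-1}\gamma'\notin S\Gamma_i$ for all distinct $\gamma,\gamma'\in T$. Then $\#T\ge[\Gamma:\Gamma_i]/(2\#S)$. The matrix $(\lambda_\gamma(\gamma'u))_{\gamma,\gamma'\in T}$ has diagonal entries of absolute value $1$, and its other entries have smaller absolute value. It is therefore invertible, and $\beta_i\ge1/(2\#S)$.

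We now bound $\beta_i$ from above. By Bernstein's noetherianity theorem [Ber84], $M$ is the cokernel of a map between finite sums of representations $\mathbb C_p[G/J]$, with $J$ compact open. The group $\Gamma$ acts freely on $G/J$ with finitely many orbits. Thus $\iota\Pi$ is a finitely presented $\mathbb C[\Gamma]$-module, and there is a matrix $A$ over $\mathbb C[\Gamma]$ with
$$\mathrm{Hom}_\Gamma(\iota\Pi,H)=\ker(A:H^b\to H^a)$$
for every $\mathbb C[\Gamma]$-module $H$.

Choose $R>0$ bounding the norm of $A^*A$ in all unitary representations of $\Gamma$, and put $P_j=(1-A^*A/R)^j$. The normalised trace of $P_j$ on $\mathbb C[\Gamma/\Gamma_i]^b$ is at least $\beta_i$. For fixed $j$ and large $i$, it equals the coefficient of $1\in\Gamma$ in the sum of the diagonal entries of $P_j$. So this coefficient is at least $1/(2\#S)$ for all $j$.

On $\ell^2(\Gamma)^b$ the operators $P_j$ converge strongly to the projection onto $\ker A$. This kernel is therefore nonzero, that is, $\mathrm{Hom}_\Gamma(\iota\Pi,\ell^2(\Gamma))\ne0$.

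Since $\iota V$ is unitarisable, $\iota V^*\otimes\ell^2(\Gamma)$ is a finite sum of copies of $\ell^2(\Gamma)$. Hence $\iota M$ has a nonzero linear form $\lambda'$ whose coefficients are square-summable on $\Gamma$. We have $G=\Gamma\Omega$ with $\Omega$ compact, and each $\Omega m$ is finite. So these coefficients lie in $L^2(G)$. ∎

**2.3. Corollary.** *Theorem 2 holds.*

*Proof.* The centre of $G$ and $\mathbf G^{\rm der}(F)$ generate a subgroup of finite index. So $\pi$ is finitely generated over $\mathbf G^{\rm der}(F)$, and Proposition 2.2 applies.

Twist $\iota\pi$ so that its central character is unitary. The coefficients of $\lambda'$ are then square-integrable modulo the centre. Averaging $\lambda'$ over a sufficiently small compact open subgroup gives a nonzero smooth linear form with the same property. ∎

## 3. The Steinberg representation

In this section we prove Theorem 3. The following lemma will also be used in Section 5.

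**3.1. Lemma.** *Let $u_1,\dots,u_d$ be nontrivial elements generating a torsion-free nilpotent group $\mathcal N$, and let $D\ge1$. There is a nonzero $\mu\in\mathbb C_p[\mathcal N]$ lying in every left ideal $\mathbb C_p[\mathcal N](u_i-1)^D$.*

*Proof.* The group ring is an iterated skew Laurent polynomial ring, so it is a noetherian domain. In such a ring any two nonzero left ideals have nonzero intersection. ∎

**3.2. Theorem.** *Theorem 3 holds.*

*Proof.* Let $S$ be the group of points of a maximal split torus. Let $P\supset S$ be a minimal parabolic, with unipotent radical $N$ and simple roots $\Delta$. Extension by zero from the open cell identifies $C_c^\infty(N)$ with $\mathrm{St}$ (see [BoS76]). The action of $x\in N$ and $t\in S$ is given by $(xt\,\varphi)(y)=\varphi(t^{-1}x^{-1}yt)$.

Suppose that $V$ is nontrivial on every isotropic factor. Let $\xi\ne0$ be a linear form on $V$ fixed by the opposite unipotent radical. Then $\xi(tv)=\omega(t)\xi(v)$, where $\omega$ is the restriction to $S$ of the highest weight. A nonzero dominant weight of an irreducible root system involves every simple root with positive coefficient. Hence
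$$|\omega(t)|=\prod_{\alpha\in\Delta}|\alpha(t)|^{c_\alpha}\qquad\text{with all }c_\alpha>0.\tag{3.1}$$

Choose $u_\alpha\ne1$ in the root group of each $\alpha\in\Delta$. Let $\mu=\sum a_uu$ be given by Lemma 3.1, with $D=\dim V$. Define a nonzero linear form on $\mathrm{St}\otimes V$ by
$$\lambda(\varphi\otimes v)=\sum_ua_u\,\varphi(u)\,\xi(u^{-1}v).$$
The function $\Psi(y)=\varphi(y)\xi(y^{-1}v)$ is bounded and compactly supported on $N$, and
$$\lambda\bigl(xt(\varphi\otimes v)\bigr)=\omega(t)\sum_ua_u\Psi(t^{-1}x^{-1}ut).\tag{3.2}$$

Fix $\alpha$ and put $w=t^{-1}u_\alpha t$. By the choice of $\mu$, the sum in (3.2) is a linear combination of expressions $\sum_j(-1)^j\binom Dj\Psi(yw^j)$. If $|\alpha(t)|$ exceeds a constant $B$ depending on $\varphi$, then $\varphi$ is right invariant under $w$. Each such expression then equals
$$\varphi(y)\,\xi\bigl((1-w^{-1})^Dy^{-1}v\bigr),$$
which is zero because $w$ is unipotent.

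Thus (3.2) vanishes unless $|\alpha(t)|\le B$ for all $\alpha$, and it is $O(|\omega(t)|)$. By (3.1), it can exceed a given $\epsilon>0$ in absolute value only for $t$ in a compact set. For such $t$ it vanishes unless $x$ lies in a compact set. Since $G=NS\Omega$ with $\Omega$ compact, $\lambda$ is decaying.

Conversely, suppose that $V$ is trivial on an isotropic factor. Let $G_1$ be the group of points of its simply connected cover, and let $d\ge1$ be its rank. As a representation of $G_1$, the space $\mathrm{St}\otimes V$ is a sum of copies of $\mathrm{St}_{G_1}$. It therefore suffices to show that $\mathrm{St}_{G_1}$ has no nonzero decaying form.

By [BoS76], $\mathrm{St}_{G_1}$ is $H^d_c$ of the building of $G_1$. A decaying form is thus a locally finite $d$-cycle whose coefficients tend to $0$. If it is nonzero, scale it to have supremum norm $1$ and reduce it to the residue field. We get a nonzero finite $d$-cycle on a contractible complex of dimension $d$, which is impossible. ∎

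## 4. Coefficient systems on horoballs

In this section and the next, $\pi$ is an essentially square-integrable representation of $\mathrm{GL}_n(F)$. By [Zel80], it is attached to a segment of $k$ supercuspidal representations of $\mathrm{GL}_m(F)$, where $n=mk$.

If $k=1$, then the smooth matrix coefficients of $\pi$ are compactly supported on $\mathrm{SL}_n(F)$, and $\pi\otimes V$ is $p$-adically discrete for every $V$. We therefore assume that $k\ge2$, and we put $d=k-1$.

Unramified twists do not affect $p$-adic discreteness. We twist both $\pi$ and $V$ so that they become representations of $G=\mathrm{GL}_n(F)/\varpi^{\mathbb Z}$, and we write $K=\mathrm{GL}_n(\mathcal O_F)$.

### 4.1. Results of Schneider–Stuhler

Let $X$ be the building. Its vertices are the classes $x=[\Lambda]$ of lattices in $F^n$, and we put $x_0=[\mathcal O_F^n]$. For a simplex $\sigma$, let $\operatorname{dist}(\sigma)$ be the largest edge distance from $x_0$ to a vertex of $\sigma$.

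Let $Z$ be the Zelevinsky dual of $\pi^\vee$. It is the representation $Z(\Delta)$ attached to a segment $\Delta$ of $k$ supercuspidal representations of $\mathrm{GL}_m(F)$.

Fix a large integer $l\ge1$. Put $K_x=1+\varpi^{l+1}\mathrm{End}(\Lambda)$, and let $K_\sigma$ be generated by the $K_x$ for the vertices $x$ of $\sigma$. We use three complexes:

- $C_\bullet$, the finite oriented chains with coefficients $\sigma\mapsto Z^{K_\sigma}$;
- $C^\bullet$, the finitely supported cochains with the dual coefficients;
- $C^{\rm lf}_\bullet$, the chains with arbitrary support, which is the linear dual of $C^\bullet$.

For $l$ large, [SS97, Theorems II.3.1 and III.3.1, §§IV.1 and IV.5] give the following.

1. The $C_j$ and $C^j$ are finitely generated projective smooth representations, and $C_\bullet$ is a resolution of $Z$.
2. We have $H^j(C^\bullet)=0$ for $j\ne d$, and $H^d(C^\bullet)\cong\pi$.

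In particular, $H_d(C^{\rm lf}_\bullet)$ is the full linear dual of $\pi$.

Since $C^\bullet$ is a bounded complex of projectives which is exact in degrees greater than $d$, it splits in those degrees. Transposing a splitting gives a $G$-equivariant map $\eta:C_d\to C_{d+1}$ with
$$\partial\eta\partial=\partial\quad\text{on }C_{d+1}.\tag{4.1}$$
As $\eta$ is equivariant, it moves supports by a bounded distance. So $\eta$ extends to $C^{\rm lf}_d$, and (4.1) holds on $C_{d+1}^{\rm lf}$.

### 4.2. The nilpotent orbit of $Z$

Let $x=[\Lambda]$ and $\bar\Lambda=\Lambda/\varpi\Lambda$. The group $(1+\varpi^l\mathrm{End}\,\Lambda)/K_x$ is the additive group of $\mathrm{End}(\bar\Lambda)$. Using the trace form and a nontrivial character of the residue field, we decompose
$$Z^{K_x}=\bigoplus_{Y\in\mathrm{End}(\bar\Lambda)}Z_{x,Y}.$$

**4.3. Lemma.** *Let $l$ be sufficiently large. If $Z_{x,Y}\ne0$, then $\operatorname{rank}Y\le n-k$. If $Y$ is nilpotent with $k$ Jordan blocks of size $m$, then $Z_{x,Y}\ne0$.*

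*Proof.* We may take $x=x_0$. By Howe's local character expansion [How74], for $l$ large we have
$$\dim Z_{x,Y}=\sum_Oc_O\,\mathrm{vol}_O\{\tilde Y\in O\cap M_n(\mathcal O_F):\tilde Y\equiv Y\bmod\varpi\}.$$
Here $O$ runs over the nilpotent orbits, and $c_O$ is a positive multiple of the corresponding coefficient in the expansion.

By [MW87, §II.2], the orbits with $c_O\ne0$ have a unique maximal element $O_Z$ for the closure order. Its Jordan blocks are given by the orders of the successive highest derivatives, so for our $Z$ there are $k$ blocks of size $m$. Every matrix $\tilde Y$ in the closure of $O_Z$ satisfies $\tilde Y^m=0$, and so has rank at most $n-k$. This proves the first assertion.

Now suppose that $Y$ has $k$ blocks of size $m$. A lift of $Y$ in the closure of $O_Z$ has rank $n-k$, and hence lies in $O_Z$. These lifts form a nonempty compact open subset of $O_Z$. So the sum has exactly one nonzero term. ∎

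### 4.4. Heights

Let $L\ne0$ be a finitely generated $\mathcal O_F$-submodule of $F^n$. Normalise volumes so that $\mathrm{vol}(\mathcal O_F^n)=1$. For $x=[\Lambda]$, let $a$ be the largest integer with $L\subset\varpi^a\Lambda$, and put
$$f_L(x)=a-\tfrac1n\log_q\mathrm{vol}(\Lambda)\in\tfrac1n\mathbb Z.$$
Let $A_x\ne0$ be the image of $\varpi^{-a}L$ in $\bar\Lambda$. Its dimension is at most the rank of $L$.

For a nonzero vector $w$ we write $f_w=f_{\mathcal O_Fw}$. Then $f_L$ is the minimum of the $f_w$ over a set of generators of $L$. In particular, $L\subset L'$ implies $f_L\ge f_{L'}$.

The neighbours of $x$ correspond to the subspaces $0\ne D\subsetneq\bar\Lambda$. The neighbour $x_D$ is the class of the preimage of $D$ in $\Lambda$, and
$$f_L(x_D)-f_L(x)=\begin{cases}1-\dim(D)/n&\text{if }A_x\subset D,\\-\dim(D)/n&\text{otherwise.}\end{cases}\tag{4.2}$$
So the heights of adjacent vertices are distinct, and differ by less than $1$.

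Each simplex $\sigma$ thus has a unique lowest vertex, whose height we denote by $f_L(\sigma)$. The chains supported on simplices with $f_L(\sigma)\ge s$ form a subcomplex $C_L(s)$ of $C_\bullet$. For $s\in\frac1n\mathbb Z$ we have
$$C_L(s)/C_L(s+\tfrac1n)=\bigoplus_{f_L(x)=s}C_{L,x},$$
where $C_{L,x}$ is spanned by the simplices with lowest vertex $x$.

**4.5. Lemma.** *The homology of $C_{L,x}$ is concentrated in degree $0$. It is the sum of the $Z_{x,Y}$ over those $Y$ for which $\sum_{j\ge0}Y^jA_x=\bar\Lambda$. In particular, $C_{L,x}$ is acyclic if $\operatorname{rank}L<k$.*

*Proof.* The group $K_{x_D}$ is contained in $1+\varpi^l\mathrm{End}(\Lambda)$, and its image in $\mathrm{End}(\bar\Lambda)$ is $\mathrm{Hom}(\bar\Lambda/D,D)$. The character indexed by $Y$ is trivial on this image exactly when $YD\subset D$.

Let $\mathcal D_Y$ be the poset of proper $Y$-stable subspaces containing $A_x$. By (4.2),
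$$C_{L,x}=\bigoplus_YZ_{x,Y}\otimes\widetilde C_{\bullet-1}(\mathcal D_Y),$$
where $\widetilde C$ denotes the augmented simplicial chain complex. If $\sum_jY^jA_x$ is a proper subspace, then it is the least element of $\mathcal D_Y$, and the summand is acyclic. Otherwise $\mathcal D_Y$ is empty, and the summand is $Z_{x,Y}$ in degree $0$.

Finally, $\sum_jY^jA_x\subset A_x+\operatorname{im}Y$. By Lemma 4.3, this is a proper subspace when $\operatorname{rank}L<k$ and $Z_{x,Y}\ne0$. ∎

The next two propositions treat the cases of rank $k$ and of smaller rank.

**4.6. Proposition.** *Let $L_0=\mathcal O_Fe_1\oplus\dots\oplus\mathcal O_Fe_k$. Then $Z_0=\sum_{f_{L_0}(x)\ge1}Z^{K_x}$ is a proper subspace of $Z$.*

*Proof.* We have $Z/Z_0=H_0(C_\bullet/C_{L_0}(1))$. This quotient complex is the increasing union of the complexes $C_{L_0}(s)/C_{L_0}(1)$ as $s$ decreases. By Lemma 4.5, all the successive quotients have homology only in degree $0$. So each $H_0(C_{L_0,x})$ with $f_{L_0}(x)<1$ is a subquotient of $Z/Z_0$.

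Take $x=x_0$, so that $f_{L_0}(x)=0$ and $\dim A_x=k$. There is a nilpotent $Y$ with $k$ blocks of size $m$ such that $\sum_jY^jA_x=\bar\Lambda$. By Lemmas 4.3 and 4.5, $H_0(C_{L_0,x_0})\ne0$. ∎

Choose ultrametric norms on the spaces $Z^{K_\sigma}$ which are compatible with the action of $G$. This is possible because the stabilisers are compact. For $B\ge1$, let $N_L\subset C^{\rm lf}_\bullet$ consist of the chains $c$ for which there is a constant $A$ with
$$\operatorname{dist}(\sigma)\le A+nf_L(\sigma)\quad\text{and}\quad\|c_\sigma\|\le A\,B^{nf_L(\sigma)}\tag{4.3}$$
for all $\sigma$ in the support of $c$.

This is a subcomplex containing $C_\bullet$, and $L\subset L'$ implies $N_{L'}\subset N_L$. A chain in $N_L$ involves only finitely many simplices below any given height.

**4.7. Proposition.** *There is a $B\ge1$, depending only on $\pi$, such that $N_L$ is acyclic in all degrees, including degree $0$, whenever $\operatorname{rank}L<k$.*

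*Proof.* The complex $C_{L,x}$ depends only on the pair $(x,A_x)$, and there are finitely many $G$-orbits of such pairs. By Lemma 4.5, we can choose contracting homotopies of the $C_{L,x}$ with norms bounded independently of $L$ and $x$. Let $h:C_\bullet\to C_{\bullet+1}$ be their direct sum, and put
$$\Phi=1-\partial h-h\partial.$$
Choose $B\ge1$ bounding the norms of $h$ and $\Phi$, independently of $L$.

The map $h$ preserves the lowest vertex. The chain map $\Phi$ vanishes on the graded pieces, so it replaces the lowest vertex by an adjacent vertex of greater height. Thus if $h\Phi^j$ carries a chain on $\tau$ to a chain involving $\sigma$, then
$$f_L(\sigma)\ge f_L(\tau)+j/n\quad\text{and}\quad\operatorname{dist}(\sigma)\le\operatorname{dist}(\tau)+j+2.$$
Moreover, $h\Phi^j$ has norm at most $B^{j+1}$.

For $c\in N_L$, it follows that $Hc=\sum_{j\ge0}h\Phi^jc$ is a finite sum at each simplex, and that it satisfies (4.3) with a larger $A$. Finally, $\partial H+H\partial=(1-\Phi)\sum_j\Phi^j=1$ on $N_L$. ∎

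We fix such a $B$ from now on.

## 5. The discrete series of $\mathrm{GL}_n(F)$

We now construct the decaying form. Let $W=Fe_1\oplus\dots\oplus Fe_k$, and let $\mathcal T$ be the poset of nonzero proper subspaces of $W$. A *flag* of length $j\ge 0$ is a sequence $\mathfrak f=(U_1\subsetneq\dots\subsetneq U_j)$ in $\mathcal T$. Its boundary is
$$\delta\mathfrak f=\sum_i(-1)^{i-1}(\mathfrak f\smallsetminus U_i).$$
Complete flags have length $d$, so $\mathcal T$ has dimension $d-1$.

### 5.1. A cycle on the Tits building

Let $v\in V^*$ be a highest weight vector for the upper triangular Borel subgroup, and let $\mathfrak f_0$ be the standard complete flag of $W$. For $1\le i\le d$, let $u_i=1+E_{i+1,i}\in K$. These elements generate a torsion-free nilpotent group, in which $\mathfrak f_0$ has trivial stabiliser.

Let $\mu=\sum a_uu$ be given by Lemma 3.1, with $D=\dim V$, and put
$$z=\mu(\mathfrak f_0\otimes v)=\sum_ua_u\,u\mathfrak f_0\otimes uv\ \ne0.$$
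The element $u_i$ fixes the flag obtained by omitting the $i$th term of $\mathfrak f_0$, and $(u_i-1)^Dv=0$. Hence $\delta z=0$.

Let $\mathcal P\subset\mathcal T$ be the finite set of subspaces occurring in the flags $u\mathfrak f_0$ with $a_u\ne0$. Let $\Sigma$ be the set of vectors $ue_i$ with $a_u\ne0$ and $i\le k$. For $U\in\mathcal P$, let $L_U$ be the $\mathcal O_F$-span of $\Sigma\cap U$, which is a lattice in $U$. We write $f_U$ and $N_U$ for $f_{L_U}$ and $N_{L_U}$. All the vectors in $\Sigma$ are primitive in $\mathcal O_F^n$, so $f_U=f_{ue_1}$ when $U=Fue_1$.

### 5.2. Chains attached to flags

By Proposition 4.6, we can choose $c(\varnothing)\in C_0$ whose image $\phi\in Z$ does not lie in $Z_0$. For each nonempty flag $\mathfrak f=(U_1\subsetneq\dots\subsetneq U_j)$ in $\mathcal P$, we choose a $j$-chain $c(\mathfrak f)\in N_{U_1}$ with
$$\partial c(\mathfrak f)=c(\delta\mathfrak f).$$
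This is possible by induction on $j$. Indeed, the right-hand side is a cycle in $N_{U_1}$, because $N_{U_2}\subset N_{U_1}$. Since $\dim U_1<k$, the complex $N_{U_1}$ is acyclic by Proposition 4.7.

**5.3. Proposition.** *Let $y\ne0$ be a linear combination of complete flags in $\mathcal P$ with $\delta y=0$. Then the class of $c(y)$ in $H_d(C^{\rm lf}_\bullet)$ is nonzero.*

*Proof.* We truncate $c(y)$, and show that the boundary of the truncation remembers $y$.

Choose $s$ so large that the following holds: if $I\subset\Sigma$ spans $W$ and $f_w(x)\ge s-1$ for all $w\in I$, then $f_{L_0}(x)\ge1$. This is possible because the $\mathcal O_F$-span of each such $I$ contains a nonzero multiple of $L_0$.

Let $X'$ be the full subcomplex of $X$ on the vertices $x$ with $f_w(x)\ge s$ for some $w\in\Sigma$. For each such vertex choose one such vector $w(x)$. Let $C'_\bullet\subset C_\bullet$ consist of the chains supported on $X'$.

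*Step 1: truncation.* For a nonempty flag $\mathfrak f$ with first term $U_1$, let $c'(\mathfrak f)$ be the part of $c(\mathfrak f)$ supported where $f_{U_1}<s$. This is a finite chain. Put $c'(\varnothing)=c(\varnothing)$ and
$$b(\mathfrak f)=c'(\delta\mathfrak f)-\partial c'(\mathfrak f).$$
On $\mathfrak f$ and on each of its faces, $c-c'$ is supported where $f_{U_1}\ge s$. Hence $b(\mathfrak f)$ is supported there too, and in particular it lies in $C'_\bullet$.

For flags of length $j\ge2$ we have $\partial b(\mathfrak f)=-b(\delta\mathfrak f)$. For $j=1$ the image of $b(\mathfrak f)$ in $Z$ is $\phi$. So $\tilde b(\mathfrak f)=(-1)^{j-1}b(\mathfrak f)$ defines a chain map from the simplicial chain complex of $\mathcal P$ to $C'_\bullet$.

*Step 2: $b(y)$ is not a boundary in $C'_\bullet$.* Let $\Delta$ be the simplicial complex of subsets of $\Sigma$ which do not span $W$, and let $Q=Z/Z_0$. For an oriented simplex $\sigma=[x_1,\dots,x_j]$ of $X'$ and $\zeta\in Z^{K_\sigma}$, put
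$$\theta(\sigma\otimes\zeta)=[w(x_1),\dots,w(x_j)]\otimes\bar\zeta.$$
By (4.2), $f_{w(x_i)}(x_1)\ge s-1$ for all $i$. If the $w(x_i)$ span $W$, it follows that $\zeta\in Z^{K_{x_1}}\subset Z_0$. Thus $\theta$ is a chain map $C'_\bullet\to C_\bullet(\Delta)\otimes Q$.

For $U\in\mathcal P$, let $\Delta_U$ consist of the subsets $I\subset\Sigma$ with $U+\operatorname{span}(I)\ne W$. This is a cone with apex any vector of $\Sigma\cap U$, and it shrinks as $U$ grows. Repeating the preceding argument with the vectors of $\Sigma\cap U_1$ adjoined shows that
$$\theta\tilde b(\mathfrak f)\in C_\bullet(\Delta_{U_1})\otimes Q.$$

Choose $a(U)\in\Sigma\cap U$ for each $U\in\mathcal P$. This defines a simplicial map $a:\mathcal P\to\Delta$, which also takes $\mathfrak f$ into $\Delta_{U_1}$. Both $\theta\tilde b$ and $a\otimes\bar\phi$ take each vertex to a chain with augmentation $\bar\phi$. By the acyclic carrier theorem, they are chain homotopic.

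It remains to see that $a(y)$ is nonzero in $H_{d-1}(\Delta)$. After barycentric subdivision, $I\mapsto\operatorname{span}(I)$ maps $\Delta$ to $\mathcal T$. The composite with $a$ sends a flag to a subspace of its last term. It is therefore homotopic to the map sending a flag to its last term, and so to the inclusion $\mathcal P\subset\mathcal T$. As $y$ is a nonzero cycle of top dimension in $\mathcal T$, its class there is nonzero. Since $\bar\phi\ne0$, this completes Step 2.

*Step 3: conclusion.* Suppose that $c(y)$ is a boundary in $C^{\rm lf}_\bullet$. By (4.1), $c(y)=\partial\eta c(y)$. The function $\max_{w\in\Sigma}f_w$ tends to infinity on the support of $c(y)$, and $\eta$ moves supports by a bounded distance. So the part $c''$ of $\eta c(y)$ on simplices outside $X'$ is finite.

It follows that $c'(y)-\partial c''$ is a finite chain supported on $X'$. Its boundary is $\partial c'(y)=-b(y)$, which contradicts Step 2. ∎

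Fix a $K$-invariant norm on $V^*$. For $x=gx_0$, put $\|v'\|_x=\|g^{-1}v'\|$. Let $\nu$ be the highest weight of $V^*$, and put
$$k_i=\sum_\kappa(\nu_{\kappa,i}-\nu_{\kappa,i+1}),\qquad k'=k_2+\dots+k_{n-1}.$$

**5.4. Lemma.** *For every $u\in K$ and every vertex $x$,*
$$\|uv\|_x\le\|v\|\cdot|\varpi|^{\,k_1f_{ue_1}(x)-nk'\operatorname{dist}(x)}.$$

*Proof.* We may assume that $u=1$. Write $x=gx_0$, with $g$ upper triangular with diagonal entries $t_1,\dots,t_n$. Put
$$h_i(x)=-\mathrm{val}(t_1\cdots t_i)+\tfrac in\mathrm{val}(\det g).$$
Since $\varpi$ acts trivially on $V^*$, we have $\|v\|_x=\|v\|\,|\varpi|^{\sum_ik_ih_i(x)}$.

For $x=[\Lambda]$, the first term of $h_i(x)$ is $\log_q\mathrm{vol}(\Lambda\cap F^i)$. Hence $h_1=f_{e_1}$, and each $h_i$ changes by at most $n$ along an edge. Since $h_i(x_0)=0$, the bound follows. ∎

**5.5. Theorem.** *There is a constant $c(\pi)$ such that $\pi\otimes V$ is $p$-adically discrete whenever the highest weight of $V$ or of $V^*$ satisfies (1.1).*

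*Proof.* The automorphism $g\mapsto{}^tg^{-1}$ exchanges $V$ and $V^*$ and preserves the class of discrete series. So it suffices to treat the highest weight $\nu$ of $V^*$. Choose $c(\pi)$ with $|\varpi|^{c(\pi)}B^n<1$. Condition (1.1) says that $k_1-n^2k'\ge c(\pi)$.

Since $\delta z=0$, the chain
$$c(z)=\sum_ua_u\,c(u\mathfrak f_0)\otimes uv\ \in C^{\rm lf}_d\otimes V^*$$
is a cycle. It defines a linear form $\lambda$ on $H^d(C^\bullet)\otimes V=\pi\otimes V$. Pairing $z$ with a suitable vector of $V$ gives a nonzero cycle $y$. So $\lambda\ne0$ by Proposition 5.3.

Let $\sigma$ be in the support of $c(u\mathfrak f_0)$, and let $x$ be its lowest vertex for $f=f_{ue_1}$. By (4.3) and Lemma 5.4, there is a constant $A'$ independent of $\sigma$ with
$$\|c(u\mathfrak f_0)_\sigma\|\cdot\|uv\|_x\le A'\bigl(B^n|\varpi|^{k_1-n^2k'}\bigr)^{f(x)}.$$
By (4.3) again, $f(x)\to\infty$ as $\sigma\to\infty$ in this support. So the right-hand side tends to $0$. The norms at adjacent vertices are uniformly equivalent, and only finitely many $u$ occur. Hence $\|c(z)_\sigma\|\to0$, where $V^*$ is normed at any vertex of $\sigma$.

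Finally, let $\gamma\in C^d$ be a cocycle and let $v'\in V$. Then $|\lambda(g\gamma\otimes gv')|$ is at most a constant times $\max_\sigma\|c(z)_{g\sigma}\|$, where $\sigma$ runs over the finite support of $\gamma$. Since $G$ acts properly on $X$, this tends to $0$ as $g\to\infty$. ∎

Together with Corollary 2.3, this proves Theorem 1.

## 6. The Breuil–Schneider representations

*Proof of Theorem 4.* Under the local Langlands correspondence, the essentially square-integrable representations correspond to the indecomposable Frobenius semisimple Weil–Deligne representations. The first assertion therefore follows from Theorem 2.

The dual of $\pi_{\rm alg}(r)$ has highest weight $\nu$. Two discrete series with the same inertial type are unramified twists of one another, so the same constant $c(\pi)$ serves for both. This gives the converse.

Now suppose that $\mathrm{BS}(r)$ has a nonzero decaying form $\lambda$. Composing with a suitable continuous $E$-linear map $\mathbb C_p\to E$, we may assume that $\lambda$ is defined over $E$. The central character of $\mathrm{BS}(r)$ is unitary [BS07]. So $\|u\|=\sup_g|\lambda(gu)|$ is a nonzero invariant seminorm, and it is a norm by irreducibility.

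Let $G^0=\{g\in\mathrm{GL}_n(F):|\det g|=1\}$. Let $\mathcal B$ be the closure of the space of functions $g\mapsto\lambda(gu)$ among the continuous $E$-valued functions on $G^0$ which vanish at infinity. The universal unitary completion maps to $\mathcal B$ with dense image.

The reduction of the unit ball of $\mathcal B$ is a nonzero $G^0$-stable space of compactly supported smooth functions. Any nonzero function in it has infinitely many translates whose supports lie in pairwise disjoint unions of cosets $gK$. Let $K_1\subset K$ be an open pro-$p$ subgroup. Each of these translates generates a representation of $K_1$ with a nonzero fixed vector, and these fixed vectors are linearly independent. Thus $\mathcal B$ is not admissible.

The dual of $\mathcal B$ embeds in the dual of the universal completion. Admissibility means that the dual is finitely generated over the noetherian ring $\mathcal O_E[[K]][1/p]$ [ST02]. So the universal completion is not admissible either. ∎

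### 6.1. Concluding remarks

Theorem 3 shows that condition (1.1) is not necessary in general. We do not know whether it can always be replaced by regularity of the highest weight. We also do not know whether Theorem 1 extends to other groups. Our argument uses the equality, special to the situation of Section 4, between $d+1$ and the number of Jordan blocks of the orbit attached to $Z$.
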